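\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\wt}{\widetilde}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}

\title[Random 3--manifolds have no fibered cover of small degree]{A random 3--manifold of higher tunnel number\\ has no fibered cover of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dunfield and D.~Thurston showed that a random tunnel number one 3--manifold, in the measured lamination model, fibers over the circle with probability tending to $0$. We show that in Heegaard genus at least three, not even a cover of bounded degree fibers. For each $d$, a random manifold with torus boundary and complexity at most $r$ has a fibered cover of degree at most $d$ with probability $O(r^{-\delta})$. We also obtain a rate of this form in the original theorem.

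The obstruction is deterministic and applies to an open dense set of gluings. One ingredient is that a highly twisted link near a Heegaard surface can be made transverse to a given fibration. The other is a sequence of pants decompositions, built from one explicit 3--braid, whose lift to a cover cannot be transverse.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, 3--manifolds are compact, connected and orientable, with boundary a possibly empty union of tori. By work of Agol and Wise \cite{Ag1,Ag2,Wise}, every hyperbolic one has a finite cover which fibers over the circle. This paper concerns the degree of that cover for a typical manifold.

\begin{question}\label{question}
Fix $d\ge 1$. Among 3--manifolds with $b_1>0$, how common are those with a fibered cover of degree at most $d$?
\end{question}

The case $d=1$ was posed by Dunfield and D.~Thurston \cite{DT}, with virtual fibering as a motivation. They attach a 2--handle to a genus 2 handlebody along a random curve of size at most $r$. Their main theorem \cite[Theorems 2.4 and 2.5]{DT} says that the result fibers with probability tending to $0$ as $r\to\infty$.

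Their model makes sense in any genus $g\ge2$. Let $H$ be a handlebody of genus $g$, and fix a hyperbolic metric on $S=\partial H$. For a multicurve $\gamma\subset S$, form $M_\gamma$ by attaching 2--handles to $H$ along $\gamma$ and capping off any boundary spheres. Fix $\gamma_0$ so that $\partial M_{\gamma_0}$ is a nonempty union of tori. For example, $g-1$ curves with connected complement give the manifolds with one boundary torus and tunnel number at most $g-1$. Let $\T(r)$ be the set of multicurves of length at most $r$ in the orbit of $\gamma_0$ under the mapping class group $\MCG(S)$, with the uniform probability measure. Our main result is the following.

\begin{theorem}\label{thm-main}
For $g\ge3$ and $d\ge1$ there is $\delta>0$ such that the probability that $M_\gamma$, $\gamma\in\T(r)$, has a fibered cover of degree at most $d$ is $O(r^{-\delta})$.
\end{theorem}

The covers are arbitrary. They often have more boundary tori than $M_\gamma$, and hence more cohomology, and the theorem excludes all of these new classes. In genus two we obtain a rate for the theorem of \cite{DT}. A power law is also what the experiments in \cite[Section 3]{DT} suggest.

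\begin{theorem}\label{thm-two}
For $g=2$ there is $\delta>0$ such that the probability that $M_\gamma$, $\gamma\in\T(r)$, fibers is $O(r^{-\delta})$. The same bound holds in \cite[Theorems 2.4 and 2.5]{DT}.
\end{theorem}

\subsection{An obstruction independent of the model}
A \emph{meridian} of one side of a Heegaard splitting is an essential curve in the splitting surface which bounds a disc on that side. Write $\PML$ for the space of projective measured laminations on $S$. Theorem~\ref{thm-main} comes from the next statement, which involves no probability and includes closed manifolds.

\begin{theorem}\label{thm-open}
For $g\ge3$ and $d\ge1$ there is an open, dense, $\MCG(S)$--invariant set $\cO\subset\PML\times\PML$ with the following property. Let $M=A\cup_S B$ be a Heegaard splitting with $A$ a handlebody and $b_1(M)>0$. If $(\alpha,\beta)\in\cO$ for some meridians $\alpha$ of $A$ and $\beta$ of $B$, then no cover of $M$ of degree at most $d$ fibers.
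\end{theorem}

This also applies to random walks, with no moment assumption. Here we allow $M_{\gamma_0}$ to be closed.

\begin{corollary}\label{cor-walk}
Let $g\ge3$. Let $w_n=s_1\cdots s_n$ be a random walk whose possible steps generate, as a semigroup, an infinite normal subgroup of $\MCG(S)$, such as the whole group or the Torelli group. Almost surely, for each $d$ there are only finitely many $n$ such that $M_{w_n\gamma_0}$ has both $b_1>0$ and a fibered cover of degree at most $d$.
\end{corollary}

\subsection{What remains open}
We do not know whether Theorem~\ref{thm-main} holds for $g=2$ and $d>1$. Our argument for covers needs a five-holed sphere, which a genus 2 surface does not contain. The obstruction available in genus two depends on a separating curve being null-homologous, and this is usually lost in a cover. We suspect that the statement is false for $g=2$ and large $d$. We also have no estimate for $\delta$.

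\subsection{Earlier work and ingredients}
We know of no earlier answer to Question~\ref{question} for $d>1$. Kim and Sun \cite{KS} give lower bounds of a different kind for the degree of a fibered cover, in terms of volume, diameter and other invariants. Maher \cite{Mah} showed that random Heegaard splittings are hyperbolic. Gadre \cite{Gad} showed that the harmonic measures of finitely supported walks are singular, so results do not pass formally between the two models above.

The overall plan is that of \cite{DT}: find a finite ``magic'' pattern which prevents fibering, and show that it nearly always occurs. Their pattern is detected by Brown's criterion \cite{Br} for 2--generator 1--relator groups, which applies neither in higher genus nor to covers. We use two other tools. The first, Theorem~\ref{thm-braid}, makes a highly twisted link transverse to a fibration. Its proof counts parallel arcs of intersection, in the tradition of Gordon and Litherland \cite{GL}, and uses a version of the parallelity bundle of normal surface theory (see \cite{La}). The second is the classical vanishing of Novikov homology for fibered manifolds. We apply it to the exterior of the link, and contradict it by a computation in the Gassner representation. The passage to counting uses theorems of Mirzakhani \cite{Mir} and Yang \cite{Yang}.

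\subsection{Outline of contents}
Section~\ref{sec-curves} collects what we need about curves and meridians. Section~\ref{sec-states} gives the algebraic criterion, and Section~\ref{sec-magic} builds a sequence of pants decompositions violating it. Section~\ref{sec-braid}, which is independent of these two, proves the transversality theorem. Section~\ref{sec-ubiq} contains the counting estimate, and Section~\ref{sec-proofs} proves the results above.

\section{Curves, twists and meridians}\label{sec-curves}

\subsection{Standard facts}
A \emph{curve} is essential, simple and closed. Heegaard splittings are into two compression bodies. Covers are connected, and a splitting $A\cup_SB$ lifts to a splitting $\wt A\cup_{\wt S}\wt B$ of any finite cover. An \emph{elevation} of a curve is a component of its preimage.

The stable lamination of a pseudo-Anosov map is minimal, filling and uniquely ergodic, and so is its preimage in a finite cover. Curves converge to such a lamination in $\PML$ if and only if they converge to the corresponding point in the boundary of the curve graph \cite{Kl}.

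If $\Gamma$ is an infinite normal subgroup of $\MCG(S)$, the pairs of fixed points of its pseudo-Anosov elements are dense in $\PML\times\PML$ (see \cite{Iv,MP}). It follows that
\begin{equation}\label{eq-dense}
\text{every nonempty open $\Gamma$--invariant subset of $\PML\times\PML$ is dense.}
\end{equation}
Indeed, given open sets $U\times V$ and $U'\times V'$, take an element with repelling point in $U$ and attracting point in $V'$. A high power of it makes the first set meet the second.

For laminations $\mu,\nu$ crossing a curve $c$, let $d_c(\mu,\nu)$ be their relative twisting, that is, the diameter of their joint projection to the annular complex of $c$ \cite{MM2}. It satisfies the triangle inequality and has the following properties, with absolute constants. Here $T_c$ is the Dehn twist.
\begin{enumerate}
\item[(T1)] $d_c(\mu,T_c^n\mu)\ge|n|-O(1)$. Applying to $\mu$ a power of the twist about another curve, disjoint from $c$, changes $d_c(\mu,\nu)$ by $O(1)$.
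\item[(T2)] $d_c(\mu,\nu)=O(1)$ for all $\nu$ close enough to $\mu$ in $\PML$.
\item[(T3)] If $\mu$, $\nu$ and $c$ are geodesic, then $\mu$ and $\nu$ meet the standard collar of $c$ in spanning arcs, and there each arc of $\mu$ crosses each arc of $\nu$ at least $d_c(\mu,\nu)-O(1)$ times.
\end{enumerate}
(For the last, note that in the annular cover a geodesic crossing $c$ makes at most half a turn on each side of the collar.) Finally, if $T=\prod T_c^{n_c}$ is a product of twists about disjoint curves, then by \cite[Lemma 4.2]{Iv}
\begin{equation}\label{eq-ivanov}
\sum_c(|n_c|-2)\,i(\mu,c)\,i(c,z)-i(\mu,z)\ \le\ i(T\mu,z)\ \le\ \sum_c|n_c|\,i(\mu,c)\,i(c,z)+i(\mu,z).
\end{equation}

\subsection{Twisted sequences}\label{sub-twisted}
Let $Q_1,\dots,Q_k$ be pants decompositions of $S$. A \emph{tube} is a curve $c$ together with a maximal interval $[f,l]$ of indices $j$ such that $c\in Q_j$. Give each tube a sign, and fix an integer $N\ge2$. The \emph{twist} of a tube is $T_c^{\pm N^{l-f+1}}$, with the given sign. Let $T_j$ be the product of the twists of the tubes ending at $j$, and put
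\[
h_j=T_1\cdots T_{j-1},\qquad P_j=h_j(Q_j),\qquad \Psi=T_1\cdots T_k .
\]
We call $P_1,\dots,P_k$ the \emph{twisted sequence}. For a tube $c$, the curve $\bar c=h_j(c)$ does not depend on $j\in[f,l]$.

Let $T'_j$ be the product of the twists of the tubes starting at $j$. Twists of tubes with overlapping intervals commute. Hence $\Psi=T_1'\cdots T_k'$, and $\bar c=T_1'\cdots T_j'(c)$ for $j\in[f,l]$. In particular, reversing the order of the $Q_j$ and all the signs gives the twisted sequence $\Psi^{-1}P_k,\dots,\Psi^{-1}P_1$.

\begin{lemma}\label{lem-twisted}
Let $\lambda$ be a measured lamination which crosses every curve. For each tube $c$, as $N\to\infty$,
\[
i(\lambda,\bar c)\asymp N^{f-1},\qquad i(\Psi\lambda,\bar c)\asymp N^{k-l},\qquad d_{\bar c}(\lambda,\Psi\lambda)\ge N^{l-f+1}-O(1).
\]
\end{lemma}

\begin{proof}
Put $\mu_j=T_j'\cdots T_k'\lambda$, so that $i(\Psi\lambda,\bar c)=i(\mu_{j+1},c)$ for $j\in[f,l]$. We show by downward induction on $j$ that $i(\mu_j,z)=O(N^{k+1-j})$ for each fixed curve $z$, and that this order is attained when $z$ is a tube ending at $j-1$.

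This is clear for $j=k+1$. If it holds above $j$, then for each tube $c'$ starting at $j$, the size of its exponent times $i(\mu_{j+1},c')$ is $\asymp N^{k+1-j}$. A tube ending at $j-1$ is not in $Q_j$, so it crosses one of these $c'$. Both assertions for $j$ now follow from \eqref{eq-ivanov}. This proves the second estimate, and the first follows by reversal.

It also shows that $\mu_{l+1}/i(\mu_{l+1},c)$ stays in a compact set of laminations crossing $c$. By (T2), the twisting of $\mu_{l+1}$ about $c$ relative to a fixed curve is bounded. By reversal the same holds for $h_f^{-1}\lambda$. Now $h_f^{-1}\Psi\lambda$ is obtained from $\mu_{l+1}$ by applying the twists of the tubes whose intervals meet $[f,l]$. One of these is the twist of $c$, and the others are about curves disjoint from $c$. So (T1) gives the third estimate.
\end{proof}

\subsection{Meridians in covers}
We need to control all meridians of a cover from one meridian of the base. Call the stable lamination $\lambda$ of a pseudo-Anosov map \emph{confining} if the following holds.
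\begin{quote}
Let $B_n$ be compression bodies with outer boundary $S$, having meridians $\beta_n\to\lambda$. Let $\wt S\to S$ be a finite cover extending to covers $\wt B_n\to B_n$. If each curve $\omega_n\subset\wt S$ is disjoint from some meridian of $\wt B_n$, then $\omega_n$ converges projectively to the preimage $\wt\lambda$.
\end{quote}
This property is invariant under $\MCG(S)$.

\begin{lemma}\label{lem-confining}
Confining laminations exist, and hence are dense in $\PML$.
\end{lemma}

\begin{proof}
The sets of meridians of compression bodies are uniformly quasiconvex in the curve graph \cite{MM3}. Maher and Schleimer \cite{MS} show that some pseudo-Anosov map $\psi$ is still loxodromic after all these sets are coned off. Let $\lambda$ be its attracting lamination, and let $B_n,\beta_n,\omega_n$ be as above.

First, any meridians $\beta_n'$ of $B_n$ converge to $\lambda$. Otherwise, along a subsequence, the geodesics $[\beta_n',\beta_n]$ in the curve graph follow longer and longer segments of the axis of $\psi$. By quasiconvexity these segments have bounded diameter after coning, a contradiction.

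Let $\sigma_n$ be a shortest closed geodesic on $S$ which is null-homotopic in $B_n$. It is a meridian, by the following standard argument. Its lifts to the planar cover of $S$ given by $\ker(\pi_1S\to\pi_1B_n)$ are systoles. They are therefore simple, and two of them cross at most once, hence not at all by planarity. Thus $\sigma_n$ is a power of a simple curve, and it is the first power because $\pi_1B_n$ is torsion-free. Dehn's lemma applies. So $\sigma_n\to\lambda$, and its length $\ell_n$ tends to infinity.

Let $\eta_n$ be a geodesic meridian of $\wt B_n$ disjoint from $\omega_n$. It has a subarc of length at least $\ell_n/2$ which does not cross the preimage of $\sigma_n$. This is clear if there are no crossings at all. Otherwise, intersect a disc bounded by $\eta_n$ with discs bounded by that preimage. An outermost arc gives a subarc of $\eta_n$ between consecutive crossings which is homotopic in $\wt B_n$ to an arc, of length at most $\ell_n/2$, in an elevation of $\sigma_n$. The two arcs form a loop which is essential in $\wt S$ and trivial in $\wt B_n$. It has length at least $\ell_n$, as required.

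Consequently any Hausdorff limit of the $\eta_n$ has a leaf which does not cross $\wt\lambda$. The closure of that leaf contains $\wt\lambda$, which is minimal and filling. So every projective limit of the $\omega_n$ has zero intersection number with $\wt\lambda$, and equals $\wt\lambda$ by unique ergodicity.
\end{proof}

\section{An algebraic criterion}\label{sec-states}

Let $M=A\cup_SB$ be a genus $g$ splitting and let $\phi\in H^1(M;\Z)$ be a primitive fibered class. A link in $M$ is \emph{braided} if it is transverse to a fibration representing $\phi$.

We use the Novikov ring $\Lambda=\Z((t^{-1}))$, on which a loop $x$ acts by $t^{\phi(x)}$. The \emph{degree} of an element is its highest exponent. The units are the elements with leading coefficient $\pm1$. In particular $1-t^p$ is a unit for $p\neq0$, so a circle or torus on which $\phi\ne0$ has zero homology over $\Lambda$.

Let $P$ be a pants decomposition of $S$ with $\phi\ne0$ on each curve. The homology of each pair of pants over $\Lambda$ is free of rank one and lies in degree one. By Mayer--Vietoris, generators of these modules form a basis of $H_1(S;\Lambda)$, which is determined up to units.

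Now take such decompositions $P_1,\dots,P_k$. Place $P_j$ at level $j$ in a product neighborhood $S\times\R$ of $S$, with $A$ below and $B$ above. Let $C_j$ be the \emph{transition matrix}, whose rows express the basis of $P_j$ in terms of the basis of $P_{j+1}$. Each of $A$ and $B$ is homotopy equivalent to a wedge of circles and boundary tori, and $\phi\ne0$ on these tori. So their homology is free of rank $g-1$ and lies in degree one. Fix bases for it.

A \emph{state} $I=(I_1,\dots,I_k)$ is a choice of $g-1$ of the $2g-2$ pants at each level. Its \emph{weight} is
\[
w(I)=a(I_1)\cdot\prod_{j=1}^{k-1}\det C_j[I_j,I_{j+1}]\cdot b(I_k)\ \in\Lambda .
\]
Here $C_j[I_j,I_{j+1}]$ is the indicated submatrix, $a(I_1)$ is the determinant in $H_1(A;\Lambda)$ of the pants of $P_1$ not in $I_1$, and $b(I_k)$ is the determinant in $H_1(B;\Lambda)$ of the pants in $I_k$.

\begin{lemma}\label{lem-states}
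If the link $\bigcup_jP_j\times\{j\}$ is braided, then exactly one state has weight of maximal degree, and that weight is a unit.
\end{lemma}

\begin{proof}
The exterior $E$ of the link fibers with class $\phi$. Each pair of pants $Y$ at each level is properly embedded in $E$. Introduce a variable $u_Y$ for it, let $\Lambda'=\Z[u_Y^{\pm1}]((t^{-1}))$, and let a loop $x$ in $E$ act by $t^{\phi(x)}\prod u_Y^{x\cdot Y}$. Since $E$ is a mapping torus, its chain complex over $\Lambda'$ is the cone of a map $1-t^{-1}f$, where $f$ has entries in $\Z[u_Y^{\pm1}]$. This map is invertible, so $H_*(E;\Lambda')=0$.

The pants cut $E$ into pieces $X_0,\dots,X_k$, homotopy equivalent to $A,S,\dots,S,B$. On the pieces and on the pants the coefficients are twisted by $\phi$ alone. So Mayer--Vietoris gives an isomorphism of free modules
\[
\bigoplus_YH_1(Y;\Lambda')\longrightarrow\bigoplus_jH_1(X_j;\Lambda'),\qquad v_Y\longmapsto u_Yv_Y^{+}-v_Y^{-},
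\]
where $v_Y^\pm$ are the images of the generator $v_Y$ in the pieces above and below $Y$. Expand its determinant by choosing one of the two terms for each $Y$. A choice contributes only if each piece receives as many vectors as its rank, that is, only if the pants sent upward form a state. The determinant is therefore $\sum_I\pm w(I)\prod_{Y\in I}u_Y$. It is a unit of $\Lambda'$, so its leading coefficient in $t$ is $\pm$ a single monomial. Distinct states have distinct monomials, and the lemma follows.
\end{proof}

\section{The magic sequence of pants decompositions}\label{sec-magic}

We now build a sequence which violates Lemma~\ref{lem-states} in a cover. We have no control over $\phi$ there, so the construction must work for all classes.

\subsection{The five-holed sphere}
Let $Z$ be a five-holed sphere, and let $\phi\in H^1(Z;\Z)$ be nonzero on each boundary curve. A \emph{system} $x=(x_1,\dots,x_5)$ is a standard generating set of $\pi_1Z$, consisting of simple loops around the holes with $x_1\cdots x_5=1$. Fix one system for each ordering of the holes and each orientation of $Z$. Write $p_i=\phi(x_i)$, $t_i=t^{p_i}$ and $|p|=\max|p_i|$. One of the fixed systems satisfies
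\begin{equation}\label{eq-weights}
p_1,p_2,p_3>0,\qquad p_1+p_2\ge|p|/8,\qquad p_3+p_4\le-|p|/8 .
\end{equation}
To see this, orient $Z$ so that at least three values are positive. Call three of them $p_1,p_2,p_3$, with $p_1$ the largest positive value, so that $p_1\ge|p|/4$. Since $(p_2+p_5)+(p_3+p_4)=-p_1$, we may relabel so that $p_3+p_4\le-p_1/2$. We assume \eqref{eq-weights} from now on.

There is a convenient way to compute in $H_1(Z;\Lambda)$. The 1--chains over $\Lambda$ whose boundary is the basepoint, taken modulo boundaries, form an affine space over $H_1(Z;\Lambda)$. A loop $y$, with lifted chain $\hat y$, acts on this space by the dilation $\xi\mapsto t^{\phi(y)}\xi-\hat y$. This is an action of $\pi_1Z$. If $\phi(y)\ne0$, then $y$ has a unique fixed point $z(y)$. Put $z_i=z(x_i)$.

Suppose $y$, $y'$ and $yy'$ are the boundary loops of a pair of pants, with $\phi\ne0$ on each. Then
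\[
z(yy')=\frac{(1-t^{\phi(y)})\,z(y)+t^{\phi(y)}(1-t^{\phi(y')})\,z(y')}{1-t^{\phi(yy')}} .
\]
So the three fixed points are collinear, and the difference of any two generates the homology of the pants.

Let $R(x)$ be the pants decomposition of $Z$ with curves $x_1x_2$ and $x_3x_4$. Let $R^*(x)$ be the one with curves $x_2x_3$ and $x_4x_5$. By \eqref{eq-weights}, $\phi$ is nonzero on all four curves. The two bases are
\begin{align*}
e_1&=z_1-z_2,& e_2&=z(x_1x_2)-z(x_3x_4),& e_3&=z_3-z_4,\\
f_1&=z_2-z_3,& f_2&=z_1-z(x_2x_3),& f_3&=z_4-z_5 .
\end{align*}

The braid move $\sigma_i$ replaces the entries $(y,y')$ in positions $i,i+1$ of a system by $(yy'y^{-1},y)$. Define a new system $x'$ by applying to $x$ the moves $\sigma_2^2$, $\sigma_1^3$, $\sigma_2^2$, and then replacing each of the first three entries $y$ by $\zeta^{-2}y\zeta^2$, where $\zeta=x_1x_2x_3$. This exchanges $p_1$ and $p_2$, so $x'$ also satisfies \eqref{eq-weights}. Let $e_i'$ and $f_i'$ be its bases.

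\begin{lemma}\label{lem-entries}
\begin{enumerate}
\item[(a)] Each $f_i$ has nonzero $e_3$--coordinate.
\item[(b)] All three $f$--coordinates of $e_2$ are nonzero.
\item[(c)] The $e_2$--coordinate of $e_3'$ has leading coefficient $2$.
\item[(d)] $R(x)$ and $R(x')$ have no curve in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $e_1$ and $e_2$ we have $z_1=z_2=z_5=z(x_3x_4)$, while $z_3$ and $z_4$ differ from this point. This gives (a).

For (b), note that $e_2$ is a unit multiple both of $z(x_1x_2)-z_5$ and of $z(x_3x_4)-z_5$. Modulo $f_2,f_3$ we have $z_1=z_5\ne z_2$. Modulo $f_1,f_3$ we have $z_4=z_5\ne z_3$. Modulo $f_1,f_2$ we have $z_1=z_2\ne z_5$. In each case $e_2$ survives.

For (c) and (d), work modulo $e_1$ and $e_3$. Identify the quotient line with $\Lambda$ so that $z_1=z_2=1$ and $z_3=z_4=0$. The fixed point of $yy'y^{-1}$ is $z(y)+t^{\phi(y)}(z(y')-z(y))$. So the fixed points of the first three entries change as follows:
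\[
(1,1,0)\xrightarrow{\ \sigma_2^2\ }(1,\ 1+t_2(t_3-1),\ 1-t_2)\xrightarrow{\ \sigma_1^3\ }(q',\ q,\ 1-t_2)\xrightarrow{\ \sigma_2^2\ }(q',\ q'',\ v),
\]
where
\begin{align*}
q&=1+t_1t_2(1-t_2)(t_3-1),& q'&=(1-t_1)q+t_1\bigl(1+t_1t_2(t_3-1)\bigr),\\
v&=1-t_1t_2+t_1t_2(t_1-1)(t_2-1)(t_3-1),& q''&=(1-t_3)v+t_3q .
\end{align*}
The loop $\zeta^{-1}$ acts by $\xi\mapsto(\xi-1+t_1t_2)/(t_1t_2t_3)$. Hence the $e_2$--coordinate of $e_3'=z(x_3')-z_4$ is
\[
\zeta^{-2}(v)=t_3^{-1}\Bigl[(1-t_1^{-1})(1-t_2^{-1})(1-t_3^{-1})+1-t_1^{-1}t_2^{-1}\Bigr].
\]
As $p_1,p_2,p_3>0$, its leading coefficient is $2$. Finally, $q'$ and $q''$ have leading terms $t_1^2t_2^2t_3$ and $-t_1^2t_2^2t_3^2$, so $e_1'$ also has nonzero $e_2$--coordinate. Thus $e_1'$ is not a multiple of $e_1$, nor $e_3'$ of $e_3$. This proves (d).
\end{proof}

Let $\tau_{12}$ be the Dehn twist which conjugates $x_1$ and $x_2$ by $x_1x_2$ and fixes the other generators. It multiplies $e_1$ by $t_1t_2$ and fixes $e_2$ and $e_3$. Define $\tau_{34}$ in the same way, and $\tau'_{12},\tau'_{34}$ using $x'$. The \emph{test} of the system $x$ is the sequence
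\[
R^*(x'),\quad R(x'),\quad R(x),\quad R^*(x).
\]
By (d), each curve in the two middle terms is a tube whose interval is a single index. Choose their signs so that the products of their twists are
\[
\theta'=(\tau_{12}')^N(\tau_{34}')^N\qquad\text{and}\qquad \theta=\tau_{12}^N\tau_{34}^{-N}.
\]
Up to a homeomorphism fixing $\partial Z$, the twisted test is $R^*(x')$, $R(x')$, $\theta'R(x)$, $\theta'\theta R^*(x)$. Let $C_1,C_2,C_3$ be its transition matrices.

\begin{lemma}\label{lem-test}
There is an absolute constant $N_0$ such that the following holds whenever $N\ge N_0$ and \eqref{eq-weights} is satisfied. For any $i$ and $l$, the degree of $C_1(i,j)\,C_2(j,k)\,C_3(k,l)$ is maximal only at $(j,k)=(3,2)$, and there the product is not a unit.
\end{lemma}

\begin{proof}
The statement is unaffected by rescaling bases by units, so use the bases $f'$, $e'$, $\theta'e$, $\theta'\theta f$. The product is then $\kappa_j'\kappa_k$ times the corresponding product for the untwisted test, where
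\[
\kappa'=\bigl((t_1t_2)^{-N},\ 1,\ (t_3t_4)^{-N}\bigr),\qquad \kappa=\bigl((t_1t_2)^{-N},\ 1,\ (t_3t_4)^{N}\bigr).
\]
By \eqref{eq-weights}, the degree of $\kappa_3'\kappa_2$ exceeds that of any other $\kappa_j'\kappa_k$ by at least $N|p|/8$. The untwisted entries are fixed Laurent polynomials in the $t_i$ divided by fixed products of nonzero binomials. So the nonzero ones have degree $O(|p|)$ in absolute value. By Lemma~\ref{lem-entries}, with (a) applied to $x'$, the untwisted product at $(3,2)$ is nonzero and has a factor which is not a unit.
\end{proof}

\subsection{The magic sequence}
Now let $g\ge3$. Fix a connected trivalent graph with $2g-2$ vertices and no loops, multiple edges or separating edges, say $K_4$ or a prism. Call a pants decomposition $Q$ of $S$ \emph{admissible} if this is its dual graph. Its curves are then non-separating. Every genus $g$ handlebody has an admissible pants decomposition by meridians.

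Each path of two edges in the graph determines a five-holed sphere $Z$, made of three pants of $Q$. For each such $Z$, list the tests of all the fixed systems, and also the reverses of these tests with signs reversed. Complete each term to a pants decomposition of $S$ using the other curves of $Q$. The \emph{magic sequence of $Q$} is the concatenation of these lists over all $Z$, with a copy of $Q$ at the start, at the end, and between consecutive lists. The positions of these copies are the \emph{base levels}. Signs not yet specified are positive. Let $P_1,\dots,P_k$ be the twisted sequence.

\begin{proposition}\label{prop-magic}
Let $N\ge N_0$, and let $\wt M$ be a finite regular cover of $M=A\cup_SB$ which fibers. Suppose each curve of $Q$ lifts to $\wt M$ and is nonzero in $H_1(M;\Q)$. Then the preimages $\wt P_j$ are pants decompositions of $\wt S$. Moreover, there are a primitive fibered class $\phi$ of $\wt M$ and a set $J$ of levels such that $\phi$ is nonzero on every component of $\bigcup_{j\in J}\wt P_j\times\{j\}$, and this link is not braided.
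\end{proposition}

\begin{proof}
All curves in the magic sequence are meridians of the handlebody determined by $Q$. Twists about them preserve that handlebody and the homology classes of its meridians. Hence every curve of every $P_j$ lifts to $\wt M$, and so does every pair of pants. Also, the curves at the base levels are nonzero in $H_1(M;\Q)$.

Fibered classes form an open cone \cite{Th}. So we can choose $\phi$ to be nonzero on each curve of each $\wt P_j$ which is nonzero in $H_1(\wt M;\Q)$. The deck group permutes the elevations of a curve transitively, so $\phi$ is nonzero on all of them or on none. Let $J$ be the set of levels at which $\phi$ is nonzero on every curve. It contains the base levels. Suppose the resulting link is braided, and let $I$ be the state given by Lemma~\ref{lem-states}.

Let $j<j'$ be the base levels enclosing the list for $Z$. The decompositions between them differ only inside $h_j(Z)$, and each lift $\wt Z$ of this subsurface is a five-holed sphere. So the transition matrices between these levels are block diagonal, with a $3\times3$ block for each $\wt Z$ and a $1\times1$ block for each other pair of pants. Since $w(I)\ne0$, each of those other pants is chosen by $I$ at all of these levels or at none. Likewise, the number $s$ of pants chosen in a given $\wt Z$ is constant. We claim that $s$ is $0$ or $3$.

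Take a fixed system satisfying \eqref{eq-weights} for $\phi|\wt Z$. The curves of its test have $\phi\ne0$ in $\wt Z$, hence in every lift. So the four levels of this test lie in $J$, as do the four levels of its reverse.

Suppose $s=1$. Then $w(I)$ has a factor of the form in Lemma~\ref{lem-test}. Changing the chosen pants in $\wt Z$ at the two middle levels of the test changes only this factor, up to sign. By maximality the choice is $(3,2)$. But then the factor is not a unit, although $w(I)$ is. Suppose instead that $s=2$. A $2\times2$ minor of an invertible $3\times3$ matrix is a unit times the complementary entry of its inverse. The inverses of the transition matrices of the reversed test, read backward, are the transition matrices of the test. So the same argument applies to the unchosen pants. This proves the claim.

At a base level $j$, the map $h_j$ lifts to a product $\wt h_j$ of twists about elevations. Use it to regard $I_j$ as a set of pants of $\wt Q$. The maps $\wt h_j$ and $\wt h_{j'}$ differ by twists inside the lifts of $Z$, so by the claim this set is the same for $j$ and $j'$. It is therefore the same at all base levels. For every $Z$, it contains all or none of the pants in each lift of $Z$. Any two adjacent pants of $\wt Q$ lie in such a lift, and $\wt S$ is connected. So the set is empty or everything. But a state chooses exactly half of the pants, a contradiction.
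\end{proof}

\section{Highly twisted links are braided}\label{sec-braid}

Let $M=A\cup_SB$ be a genus $g$ splitting. Let $\cA$ be the set of curves disjoint from some meridian of $A$, and define $\cB$ similarly. Let $L\subset S\times\R\subset M$ be a link whose components are curves in level surfaces.

We say that $L$ is \emph{$K$--twisted} if the following holds for each component $c$. After a vertical isotopy of $L$, some level surface meets $L$ in a pants decomposition containing $c$. Moreover, there is a number $m$ such that all $\alpha\in\cA$ and $\beta\in\cB$ cross $c$ and satisfy
\begin{equation}\label{eq-twisted}
d_c(\alpha,\beta)\ge m,\qquad m\,i(\alpha,c)\ge K\,n_-(\alpha),\qquad m\,i(\beta,c)\ge K\,n_+(\beta).
\end{equation}
Here $n_-(\alpha)$ is the sum of $i(\alpha,c')$ over the components $c'$ of $L$ on or below that level, and $n_+(\beta)$ is the corresponding sum on or above it. Note that $m\ge K$.

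\begin{theorem}\label{thm-braid}
There is $K=K(g)$ with the following property. If $L$ is $K$--twisted and $\phi$ is a primitive fibered class which is nonzero on each component of $L$, then $L$ is braided.
\end{theorem}

The constant does not depend on the genus of the fiber. The idea is that twisting forces many parallel rectangles in the complement of a fiber. There are too many for them to lie over a disc or an annulus in the fiber, and this makes the strands of $L$ vertical.

We use the following count three times. Cut a compact surface $G$ along disjoint properly embedded arcs. A region is a \emph{bigon} if it is a disc with one side on the arcs, and a \emph{rectangle} if it is a disc with two. Let $\chi_-(G)$ be the sum of $\max(0,-\chi)$ over the components of $G$.

\begin{lemma}\label{lem-count}
If there are $b$ bigons, then at most $4b+6\chi_-(G)$ sides of arcs do not face a rectangle.
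\end{lemma}

\begin{proof}
Give a region $R$ with $s\ge1$ sides on the arcs the value $s/2-\chi(R)$. The values sum to at most $\chi_-(G)$. The value is $-1/2$ for a bigon, $0$ for a rectangle, and at least $s/6$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-braid}]
All implied constants in this proof are absolute. By \eqref{eq-twisted} the two sides have no common meridian, so $M$ is irreducible by Haken's lemma. Let $F$ be a fiber, isotoped to minimize $|F\cap L|$. Cutting along $F$ turns $M$ into $F\times[0,1]$ and $L$ into a collection of arcs, the \emph{strands}. We will prove:
\begin{itemize}
\item[$(*)$] For each strand $e$, the complement of the other strands contains a properly embedded annulus from $F\times0$ to $F\times1$ whose core is essential in $F$, and $e$ is isotopic in that complement to a spanning arc of the annulus.
\end{itemize}
This suffices. Suppose some of the strands have been made vertical, so that their exterior is again a product. The annulus for a further strand is incompressible in that product, hence isotopic to a vertical one \cite[Section 3]{Wal}. So this strand can be made vertical too. By induction all strands are vertical, and $L$ is braided.

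Fix a strand $e$, lying on a component $c$. We may take the level surface given for $c$ to be $S$. Put $P=L\cap S$.

\smallskip\noindent\emph{Step 1: The position of $F$.}
Isotope $F$, preserving $L$, to minimize the number of components of $\gamma=F\cap S$. No arc of $P\setminus\gamma$ cobounds, with an arc in $F$, a disc whose interior misses $F\cup L$, since that would let us reduce $|F\cap L|$.

Suppose a disc $E$ misses $L$ and meets $F$ exactly in $\partial E$. Then $\partial E$ bounds a disc $E'\subset F$, which misses $L$ by minimality. The ball bounded by $E\cup E'$ also misses $L$, as no component of $L$ is null-homologous. So $F$ can be pushed across this ball without moving $L$.

By the usual innermost disc arguments, these two remarks show that $\gamma$ is essential in $S$ and in minimal position with $P$. It crosses every curve of $P$, since $\phi\ne0$ on them.

\smallskip\noindent\emph{Step 2: The choice of a disc.}
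Among the meridians of $A$ and of $B$, choose $\alpha$ and $\beta$ to minimize the intersection number with $\gamma$. If some component of $\gamma$ bounds a disc in $F$, an innermost one is a meridian, say of $A$. Then every component $\gamma'$ of $\gamma$ lies in $\cA$, so $d_c(\gamma',\beta)\ge m$. If no component bounds a disc in $F$, the triangle inequality lets us assume $d_c(\gamma,\beta)\ge m/2$, after exchanging $A$ and $B$ if necessary. Put
\[
n=n_+(\beta),\qquad w=Kn/4 .
\]
Make $P$, $\gamma$ and $\beta$ geodesic, up to a small perturbation which separates parallel components and removes triple points. Call the arcs of $\beta\setminus\gamma$ \emph{edges} and the arcs of $\gamma\setminus\beta$ \emph{segments}. For large $K$, properties (T3) and \eqref{eq-twisted} give:
\begin{enumerate}
\item[(i)] The arcs of $\gamma$ cut the collar of $c$ into strips. The strip containing $e$ is spanned by at least $w$ parallel edges, and meets $L$ only in $e$.
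\item[(ii)] If some component of $\gamma$ bounds a disc in $F$, then every component of $\gamma$ meets $\beta$ at least $w$ times.
\end{enumerate}

Let $D\subset B$ be a disc bounded by $\beta$ and transverse to $F$. By isotoping $\beta$ between the levels of $L$, we arrange that $|D\cap L|=n$. Call the arcs of $D\cap F$ \emph{chords}. They cut $D$ into regions, and a region is \emph{clean} if it misses $L$. By Step 1 we may remove all circles of $D\cap F$ from the clean regions, without changing $\gamma$ or the chords.

We claim that $D$ has $O(n)$ bigons. At most $n$ are not clean. By Step 1, the edge of a clean bigon is not parallel in $S\setminus(\gamma\cup P)$ to an arc of $P\setminus\gamma$. Now $\gamma$ cuts each pair of pants into rectangles and either two hexagons or one octagon. So such an edge must join opposite sides of an octagon. An essential arc in a pair of pants is one of six standard arcs with a spiral around the boundary added at each end, and the edges in the spirals are parallel to arcs of $P\setminus\gamma$. Hence each of the $i(\beta,P)\le n$ arcs of $\beta\setminus P$ contains $O(1)$ edges of clean bigons. This proves the claim.

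By Lemma~\ref{lem-count}, all but $O(n)$ sides of chords, and hence all but $O(n)$ edges, belong to clean rectangles of $D$. Call these edges \emph{clean}.

\smallskip\noindent\emph{Step 3: Parallel families of chords have size $O(n)$.}
The endpoints of a chord $s$ divide $\beta$ into two arcs. Let $\beta_s$ be one with fewest interior points on $\gamma$, and let $\ell(s)$ be that number. Then $\ell(s)\le\frac12|\beta\cap\gamma|-1$. Since chords are disjoint in $D$, equality holds for at most one chord.

No chord is parallel in $F\cap B$ to an arc of $\gamma$. Indeed, an outermost such chord $s$ would be parallel to a segment. Together with $\beta_s$, this segment would form a meridian meeting $\gamma$ fewer times than $\beta$ does.

Call distinct chords $s,s'$ \emph{adjacent} if, with two segments, they bound a rectangle in $F\cap B$. These two segments together with $\beta_s$ and $\beta_{s'}$ form a loop which is null-homotopic in $B$. After a small homotopy it meets $\gamma$ at most $\ell(s)+\ell(s')+2<|\beta\cap\gamma|$ times. It can also be made simple: the arcs $\beta_s$ and $\beta_{s'}$ are disjoint or nested, and if they are nested we push the smaller one to the side of $\beta$ on which both segments leave it. By Dehn's lemma and the choice of $\beta$, the loop is trivial in $S$.

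The loop therefore lifts to a quadrilateral in the hyperbolic plane, with two opposite sides on lifts of $\gamma$. Any lift of $\gamma$ crossing one of the other two sides must cross both. Hence $\ell(s)=\ell(s')$.

So $\ell$ is constant along any \emph{chain} of successively adjacent chords. The subdiscs of $D$ bounded by $s\cup\beta_s$, for $s$ in the chain, are then disjoint, and each contains a bigon. Thus a chain has $O(n)$ chords.

\smallskip\noindent\emph{Step 4: A large interval bundle.}
Take the union of all edges, all rectangles of $S\setminus(\beta\cup\gamma)$, and all clean rectangles of $D$. This is an interval bundle over a graph, embedded in $F\times[0,1]$, and the edges are the fibers over the vertices. Let $W$ be the component containing the edges in (i). Let $X$ be a component of its horizontal boundary, viewed in $F$.

Applying Lemma~\ref{lem-count} to $S$ cut along $\beta$, we see that only $O(g)$ sides of segments fail to face a rectangle. So $X$ is a component of a graph obtained from the union of $\gamma$ and the chords by deleting $O(g)$ segments and $O(n)$ chords.

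We claim that, if $K$ is a large enough multiple of $g$, the image of $\pi_1X$ in $\pi_1F$ is neither trivial nor cyclic. Suppose otherwise. Let $\Delta$ be a regular neighborhood of $X$ together with its complementary discs in $F$. Then $\Delta$ is a disc or an annulus. Its boundary meets $\gamma$ in $O(g)$ points and meets $O(n)$ chords. Let $v$ be the number of components of $\gamma$ which bound discs in $\Delta$.

Cut $\Delta$ along $\gamma$. The pieces have total Euler characteristic at least $0$, and at most $v+O(g)$ of them are discs. So $G=\Delta\cap B$ has $\chi_-(G)\le v+O(g)$. Now cut $G$ along the chords contained in $\Delta$. Only $O(g)$ regions meet $\partial\Delta$, and by Step 3 these include all the bigons. By Lemma~\ref{lem-count}, the chords in $\Delta$ form $O(g+v)$ chains, apart from closed chains which fill annular components of $G$. Each component of $\gamma$ borders at most one such annulus.

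Consider the $v$ curves above, together with the component of $\gamma$ containing the side in $X$ of the family of edges in (i). The chords in $\Delta$ which end on these curves lie in $O(g+v)$ chains, so they number $O((g+v)n)$. On the other hand, by (i) and (ii) they number at least $\frac12\max(1,v)\,w-O(n)$. Hence $w=O(gn)$, that is, $K=O(g)$. This proves the claim.

\smallskip\noindent\emph{Step 5: Proof of $(*)$.}
Since $H_2(F\times[0,1],F\times0;\Z/2)=0$, and likewise for $F\times1$, the product contains no properly embedded M\"obius band with boundary in one end. So $W$ is a trivial bundle. Its horizontal boundary consists of two disjoint connected graphs, which carry conjugate non-cyclic subgroups of $\pi_1F$. This cannot happen in a single copy of $F$, so one graph lies in $F\times0$ and the other in $F\times1$.

Some embedded cycle in the base of $W$ is essential in $F$, and over it lies an annulus of the required kind. By (i) and Step 2, the strip containing $e$ contains a clean edge $e_0$, and $e$ is isotopic to $e_0$ within the strip. Join $e_0$ to the cycle by a shortest path in the base.

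The part of $W$ over the path and the cycle consists of clean rectangles of $D$ and of strips in $S$ bounded by clean edges. So $L$ meets it only in spanning arcs of these strips, and a small push in the normal direction moves it off $L$. Sliding $e_0$ along the path to the annulus now proves $(*)$.
\end{proof}

\section{Ubiquity of open conditions}\label{sec-ubiq}

\begin{lemma}\label{lem-ubiq}
Let $g\ge2$, and let $\cO\subset\PML\times\PML$ be open, dense and $\MCG(S)$--invariant. There is $\delta>0$ with the following property. For a fixed curve $\alpha$, only $O(r^{6g-6-\delta})$ multicurves $\gamma\in\T(r)$ have no component $\beta$ with $(\alpha,\beta)\in\cO$.
\end{lemma}

\begin{proof}
Let $o$ be the point of Teichm\"uller space given by our metric. We first write each $\gamma\in\T(r)$ as $h\gamma_0$ with $d(o,ho)\le\log r+O(1)$.

Fix a finite filling family of curves, and enlarge $\gamma$ to a graph as follows. While some complementary region is not a disc, one of the filling curves meets that region in an essential arc or curve, and we add this to the graph. After boundedly many steps we have a cell decomposition of $S$, with boundedly many cells, whose 1--skeleton contains $\gamma$ and has length $r+O(1)$ at most. Up to homeomorphism there are finitely many such decompositions with a marked multicurve. So we can choose $h$ with $h\gamma_0=\gamma$ which takes each curve of a fixed marking to a loop of boundedly many edges, hence of length $O(r)$. In the thick part, $d(o,ho)$ is the logarithm of the largest such length up to an additive constant \cite[Theorem B]{CR}. This gives the bound.

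Choose a pseudo-Anosov map $\psi$ whose pair of fixed points lies in $\cO$ in both orders. The orbit of $o$ has exponential growth rate $6g-6$ \cite{ABEM}. The action is statistically convex-cocompact and has contracting elements \cite[Section 10]{ACT}, so Yang's theorem \cite[Theorem C]{Yang} applies. It gives $\epsilon>0$ such that for each $m$, all $h$ outside a set of growth rate less than $6g-6$ have this property: for some $u\in\MCG(S)$, the geodesic $[o,ho]$ passes within $\epsilon$ of both $u\psi^{-m}o$ and $u\psi^{m}o$.

Take such an $h$, and let $\beta$ be a component of $h\gamma_0$. Teichm\"uller geodesics project to uniform unparametrized quasigeodesics in the curve graph \cite{MM1}. So there is such a quasigeodesic from $u^{-1}\alpha$ to $u^{-1}\beta$ which passes uniformly close to the projections of $\psi^{-m}o$ and $\psi^mo$. As $m\to\infty$, its endpoints approach the two ends of the axis of $\psi$, uniformly in $h$. They therefore approach the two fixed points of $\psi$ in $\PML$. For a large fixed $m$ we get $(u^{-1}\alpha,u^{-1}\beta)\in\cO$, and so $(\alpha,\beta)\in\cO$. Distinct $\gamma$ give distinct $h$, and the lemma follows.
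\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{thm-open}]
If a cover of degree at most $d$ fibers, then so does a regular cover of degree at most $d!$. Let $Q$ be an admissible pants decomposition. Say that such a regular cover $\wt M\to M$ is \emph{adapted to $Q$} if each curve of $Q$ lifts to $\wt M$ and is nonzero in $H_1(M;\Q)$. We first find a nonempty open set $\cO_Q\subset\PML\times\PML$ such that no adapted cover fibers when the splitting has a pair of meridians in $\cO_Q$.

Let $K$ be the largest of the constants in Theorem~\ref{thm-braid} for genus at most $d!(g-1)+1$. Let $\lambda$ be confining, and form the twisted magic sequence of $Q$. For a tube $c$ with interval $[f,l]$, put $m_c=\frac12N^{l-f+1}$, and let $j\in[f,l]$. By Lemma~\ref{lem-twisted}, $m_c\,i(\Psi\lambda,\bar c)\asymp N^{k+1-f}$. The sum of $i(\Psi\lambda,\bar c')$ over the tubes $c'$ ending at or after $j$ is $O(N^{k-j})$, which is smaller by at least a factor of order $N$. The symmetric statement holds for $\lambda$. Fix $N\ge N_0$ so large that all these ratios exceed $K\,d!$, and so that each $d_{\bar c}(\lambda,\Psi\lambda)$ exceeds $m_c$ by more than twice the constant in (T2).

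We claim that some neighborhood of $(\lambda,\Psi\lambda)$ serves as $\cO_Q$. If not, there are splittings $M_n=A_n\cup_SB_n$ with meridians converging to $\lambda$ and $\Psi\lambda$, and with fibered covers $\wt M_n$ adapted to $Q$. Proposition~\ref{prop-magic} gives classes $\phi_n$ and sets of levels $J_n$. After passing to a subsequence, the cover $\wt S\to S$ and the set $J=J_n$ do not depend on $n$.

Let $L\subset\wt S\times\R$ have one component for each elevation of each tube whose interval meets $J$, placed at any level of that interval. Tubes with overlapping intervals are disjoint, so the components can slide freely within their intervals. Each elevation has degree one. So it has the same intersection numbers and twisting with respect to the preimages of $\lambda$ and $\Psi\lambda$ as the curve below it. Since $\lambda$ and $\Psi\lambda$ are confining, the sets $\cA$ and $\cB$ for $\wt M_n$ converge uniformly to these preimages. By the choice of $N$, the link $L$ is $K$--twisted in $\wt M_n$ for large $n$.

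By Theorem~\ref{thm-braid}, $L$ is braided for $\phi_n$. The link $\bigcup_{j\in J}\wt P_j\times\{j\}$ consists of parallel copies of the components of $L$, so it is braided too. This contradicts Proposition~\ref{prop-magic} and proves the claim.

Let $\Gamma$ be the group of mapping classes which act trivially on $H_1(S)$ and preserve each normal subgroup of $\pi_1S$ of index at most $d!$. It is infinite and normal. Changing the marking of $S$ by an element of $\Gamma$ does not affect whether a cover is adapted to $Q$. So we may take $\cO_Q$ to be $\Gamma$--invariant, and then it is dense by \eqref{eq-dense}.

It remains to see that finitely many $Q$ account for all covers. There are finitely many possible subgroups $\pi_1\wt S$. Fix one. As $A$ is a handlebody, some admissible $Q$ lifts to $\wt S$, and so does $uQ$ for all $u$ in a finite index subgroup of $\MCG(S)$. The image of this subgroup in $\mathrm{Sp}(2g,\R)$ is Zariski dense, and the curves of $Q$ are nonzero in homology. Hence each nonzero class in $H^1(S;\R)$ is nonzero on all curves of some $uQ$. This is an open condition on the class, so by compactness of the unit sphere finitely many $u$ suffice. Since $H^1(M;\R)$ is a nonzero subspace of $H^1(S;\R)$, every cover under consideration is adapted to a member of one finite list of decompositions.

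The intersection of the corresponding sets $\cO_Q$ is open and dense. Take $\cO$ to be the union of its translates under $\MCG(S)$.
\end{proof}

In genus two we use a coordinate-free form of the magic splitting sequence of \cite[Section 9]{DT}. The mechanism, spiralling around a separating curve, is theirs.

\begin{proposition}\label{prop-two}
Let $g=2$. There is an open, dense, $\MCG(S)$--invariant set $\cO\subset\PML\times\PML$ such that $M_\beta$ does not fiber whenever $\beta$ is a curve and $(\alpha,\beta)\in\cO$ for some meridian $\alpha$ of $H$.
\end{proposition}

\begin{proof}
By \eqref{eq-dense}, it is enough to find a nonempty open set which works for every handlebody $H$ bounded by $S$. Let $x$ be a separating curve. Choose a confining $\lambda$ which meets each side of $x$ in three classes of arcs, the largest possible number. All curves near $\lambda$ or $T_x^N\lambda$ then meet $S\setminus x$ in exactly these six classes. Take $N$ large and $(\alpha,\beta)$ near $(\lambda,T_x^N\lambda)$. All meridians of $H$ are then near $\lambda$, and have large twisting about $x$ relative to $\beta$.

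Choose meridians $\alpha_1,\alpha_2$ which cut $H$ into a ball and meet $\beta$ as little as possible. Then $\beta$ reads off a cyclically reduced relator for $\pi_1M_\beta$ (see the proof of \cite[Lemma 2.11]{DT}). Suppose $\phi$ is a fibered class. It defines a height function on the vertices of the tree dual to the lifts of $\alpha_1\cup\alpha_2$ in the hyperbolic plane. Each lift of $\beta$ or $x$ determines a line in this tree. The height is periodic along these lines, as $\phi(\beta)=\phi(x)=0$. By Brown's criterion (\cite{Br}; see \cite[Theorem 5.1]{DT}), the maximum along a lift $\wt\beta$ is attained at most twice per period.

Two consecutive lifts of $x$ crossed by $\wt\beta$ are also crossed by a common lift of $\alpha_1$, because the classes of arcs agree. So the lines of the lifts of $x$ crossed by $\wt\beta$ have connected union, and this union contains the line of $\wt\beta$. Let $\wt x$ be one of these lifts whose maximum height is greatest. By (T3), while $\wt\beta$ crosses the collar of $\wt x$, it runs through three full periods of the line of $\wt x$. Thus $\wt\beta$ attains its maximum at least three times in one period, a contradiction.
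\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and \ref{thm-two}]
The manifold $M_\gamma$ has a splitting with $H$ on one side and the components of $\gamma$ as meridians of the other. It has a boundary torus, so $b_1(M_\gamma)>0$. Fix a meridian $\alpha$ of $H$, and apply Lemma~\ref{lem-ubiq} to the set $\cO$ of Theorem~\ref{thm-open} or Proposition~\ref{prop-two}. The multicurves to be counted number $O(r^{6g-6-\delta})$, whereas $\#\T(r)\asymp r^{6g-6}$ by Mirzakhani \cite{Mir}.

The sets used in \cite[Theorems 2.4 and 2.5]{DT} consist of curves of length $O(r)$ and have $\asymp r^6$ elements \cite[Section 11]{DT}. So the same bound holds for them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-walk}]
Fix $d$, nonempty open sets with $U_-\times U_+\subset\cO$, a meridian $\alpha$ of $H$, and a component $\beta$ of $\gamma_0$. Extend the steps to an independent sequence $(s_j)_{j\in\Z}$. By Kaimanovich and Masur \cite{KM}, the walk and the reflected walk almost surely converge to uniquely ergodic points of $\PML$, and so do the images of a fixed curve. The supports of the hitting measures are invariant under an infinite normal subgroup, and so are all of $\PML$.

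Let $E_k$ be the event that for all $m\ge m_0$,
\[
s_k^{-1}\cdots s_{k-m+1}^{-1}\,\alpha\in U_-\qquad\text{and}\qquad s_{k+1}\cdots s_{k+m}\,\beta\in U_+ .
\]
It has positive probability if $m_0$ is large. By ergodicity of the shift, almost surely $E_k$ holds for some $k\ge m_0$. Translating by $w_k$ gives $(\alpha,w_n\beta)\in\cO$ for all $n\ge k+m_0$, and Theorem~\ref{thm-open} applies.
\end{proof}

\end{document}
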